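\documentclass[a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amsfonts,amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\m}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\Gs}{\mathrm{Gscal}}
\newcommand{\GK}{\mathcal{GK}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{Uniqueness of extremal generalised K\"ahler structures of torus type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We study generalised K\"ahler structures of symplectic type whose Poisson tensor is generated by a Hamiltonian torus action of arbitrary rank. We write their Mabuchi energy as the classical K-energy plus an explicit term, and we show that it lies above its tangent lines along weak K\"ahler geodesics. It follows that torus-invariant solutions of the constant scalar curvature equation, and of the extremal equation, are unique in their cohomology class up to automorphisms. For these Poisson tensors, this was known on toric manifolds, and otherwise only for solutions joined by a smooth geodesic. We also prove that a class containing such a solution contains an extremal K\"ahler metric.
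\end{abstract}

\section{Introduction and main results}

Throughout, $(X,J)$ is a compact connected complex manifold and $n=\dim_{\bb C}X$. A \emph{generalised K\"ahler structure of symplectic type} on $X$ is a symplectic form $F$ that tames $J$ and for which the almost complex structure $I=-F^{-1}J^*F$ is integrable~\cite{Gua}. The $(2,0)$-part $\pi$ of the bivector $F^{-1}$ is then a holomorphic Poisson tensor; up to a constant, it is the one found by Hitchin~\cite{Hit}. It vanishes exactly when $F$ is K\"ahler.

Boulanger~\cite{Bou} and Goto~\cite{Got} used moment maps to attach a scalar curvature $\Gs(F)$ to such a structure. Having fixed $\pi$ and a class $\alpha\in H^2(X,\bb R)$, one can then ask whether the equation
\begin{equation}\label{eq:csc}
\Gs(F)=\text{constant}
\end{equation}
determines $F\in\alpha$ up to automorphisms. For $\pi=0$ this is the uniqueness of constant scalar curvature K\"ahler (cscK) metrics, proved in full generality by Berman and Berndtsson~\cite{BB}.

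The problem for $\pi\neq0$ was taken up by Apostolov, Streets and Ustinovskiy~\cite{ASU}. They introduced generalised K\"ahler classes, with a notion of geodesic and a Mabuchi energy, and proved uniqueness \emph{for solutions that are joined by a smooth geodesic}. This hypothesis can fail already in K\"ahler geometry. They removed it for toric structures, where geodesics are line segments of symplectic potentials. Apart from this, and from results on Calabi--Yau backgrounds~\cite{AFSU}, we know of no unconditional uniqueness theorem.

In this paper we answer the question for the Poisson tensors that come from a torus action. Let $T$ be a compact torus acting effectively and holomorphically on $X$, with holomorphic generators $Z_1,\dots,Z_r$. We say that $\pi$ is \emph{of torus type} if it is a linear combination, with complex coefficients, of the bivectors $Z_a\wedge Z_b$. Generalised K\"ahler structures with such Poisson tensors go back to Lin and Tolman~\cite{LT}. We put no restriction on $r$ or on the size of $\pi$.

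Let $\GK^T(\alpha,\pi)$ be the set of $T$-invariant generalised K\"ahler structures of symplectic type $F\in\alpha$ with Poisson tensor $\pi$, for which the action of $T$ is Hamiltonian. The last condition is automatic if $b_1(X)=0$. We call $F$ \emph{extremal} if $\Gs(F)$ is an affine function of the moment map of $T$, so that solutions of~\eqref{eq:csc} are extremal. Most of our work goes into the following statement, proved in Sections~\ref{sec:GK} and~\ref{sec:energy}.

\begin{thm}\label{thm:energy}
Let $\pi$ be of torus type. Then $\GK^T(\alpha,\pi)$ is in bijection with an open set of $T$-invariant K\"ahler metrics in $\alpha$, which we call \emph{admissible}. There is a functional $\tilde{\m M}$ on admissible metrics whose critical points correspond to the extremal structures. If $(\varphi_t)_{t\in[0,1]}$ is the weak K\"ahler geodesic between two admissible potentials, then
\begin{equation}\label{eq:main}
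\tilde{\m M}(\varphi_1)-\tilde{\m M}(\varphi_0)\geq d\tilde{\m M}_{\varphi_0}(\dot\varphi_0).
\end{equation}
In particular, every critical point of $\tilde{\m M}$ is a global minimum.
\end{thm}

In Section~\ref{sec:uniqueness} we draw two consequences. We write $\mathrm{Aut}_{\mathrm{red}}(X)$ for the connected group generated by the holomorphic vector fields with zeros.

\begin{thm}\label{thm:uniqueness}
Let $\pi$ be of torus type, and let $F_0,F_1\in\GK^T(\alpha,\pi)$ be extremal. Then $g^*F_1=F_0$ for some $g\in\mathrm{Aut}_{\mathrm{red}}(X)$ that commutes with $T$, and hence preserves $\pi$.
\end{thm}

\begin{thm}\label{thm:existence}
Let $\pi$ be of torus type. If $\GK^T(\alpha,\pi)$ contains an extremal structure, then $\alpha$ contains an extremal K\"ahler metric. If it contains a solution of~\eqref{eq:csc}, then $\alpha$ contains a cscK metric.
\end{thm}

For $r=n$, Theorem~\ref{thm:uniqueness} recovers the toric uniqueness theorem of~\cite{ASU}, and Theorem~\ref{thm:existence} corresponds to their stability obstruction on the moment polytope. Torus invariance is a natural normalisation, because the Calabi--Lichnerowicz--Matsushima theorem of~\cite{ASU} makes an extremal structure invariant under a maximal torus of reduced Poisson automorphisms. We do not use that result. Our method says nothing about Poisson tensors that are not of torus type, and for those the uniqueness problem remains open.

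The strategy is taken from Scarpa's work on the scalar curvature equation with B-field~\cite{Sca}. There the metric and the B-field are combined into one complex object, and the energy is the K-energy plus an explicit term. This energy is convex when the K\"ahler form moves along a geodesic and the remaining field solves its own equation at each time, and on surfaces Scarpa feeds a convexity property of this kind into the argument of~\cite{BB}. Our equation is a different one, but it has a similar shape. The Poisson tensor enters only through a Hermitian matrix $G+\I B$, where $G$ is the inverse of the metric on the orbits and $B$ is constant, and we optimise an auxiliary matrix field at each time along the geodesic.

The new difficulty is that our extra term depends nonlinearly on second derivatives of the potential, which are merely bounded along a weak geodesic. We replace these derivatives by finite differences along the complexified orbits, and we apply Kiselman's minimum principle~\cite{Kis}. This produces approximations of the extra term that are exactly convex.

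\section{Generalised K\"ahler structures of torus type}\label{sec:GK}

Here we describe $\GK^T(\alpha,\pi)$ and its scalar curvature in terms of K\"ahler metrics. For toric manifolds, such a description is due to~\cite{Bou,Wan,ASU}.

Fix a basis of the Lie algebra $\ft$ of $T$, and let $K_a$ be the corresponding real vector fields. Put $Y_a=-JK_a$ and $Z_a=\frac12(Y_a-\I K_a)$. Repeated indices are summed. An element $w=y+\I s\in\ft\otimes\bb C$ acts on $X$ by the time-one flow $e^w$ of $y_aY_a+s_aK_a$. On $1$-forms we set $J\eta=-\eta\circ J$, and $d^c=Jd$ on functions.

Given a symplectic form $F$ and a covector $\eta$, define $V_\eta$ by $\iota_{V_\eta}F=-\eta$, and let $\Pi(\eta,\xi)=\xi(V_\eta)$. We use the following linear algebra.
\begin{itemize}
\item $F$ tames $J$ if and only if $\I\Pi(\eta,\bar\eta)>0$ for all nonzero $(1,0)$-covectors $\eta$.
\item The $(1,0)$-covectors of $I$ form the $\Pi$-orthogonal of those of $J$.
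\end{itemize}
The Poisson tensor $\pi$ is the restriction of $\Pi$ to $(1,0)$-covectors. It is of torus type if
\[
\pi(\eta,\xi)=2\I\,c_{ab}\,\eta(Z_a)\,\xi(Z_b),\qquad c=A+\I B,
\]
for real skew-symmetric matrices $A$ and $B$, which we fix from now on. Moment maps satisfy $V_{d\mu_a}=K_a$ and are normalised by $\int_X\mu\,F^n=0$.

For a $T$-invariant K\"ahler form $\omega$ with moment map $\mu$ and metric $g$, we have $\nabla\mu_a=Y_a$. The \emph{Gram matrix} of $\omega$ is $H_{ab}=g(K_a,K_b)=Y_a\mu_b$. It is invertible on the dense open set $X^0$ where $T$ acts locally freely, and there we write $G=H^{-1}$.

\begin{definition}
A real symmetric matrix $H\geq0$ is \emph{admissible} if the Hermitian matrix $1+\I H^{1/2}BH^{1/2}$ is positive definite. For invertible $H$, this says that $G+\I B>0$. The form $\omega$ is admissible if its Gram matrix is admissible at each point.
\end{definition}

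\begin{prop}\label{prop:shear}
For an admissible $\omega\in\alpha$, the map $\Psi(x)=e^{c\mu(x)}x$ is a diffeomorphism of $X$, and $\omega\mapsto\Psi_*\omega$ is a bijection onto $\GK^T(\alpha,\pi)$. This bijection commutes with pullback by the elements of $\mathrm{Aut}_{\mathrm{red}}(X)$ that centralise $T$.
\end{prop}

\begin{proof}
Let $F$ be any $T$-invariant symplectic form that tames $J$ and has a moment map $\mu$. For $s\in\bb R$ put $\Psi_s(x)=e^{sc\mu(x)}x$. Suppose that $s\ne0$ and $d\Psi_s(v)=0$, and let $m=d\mu(v)$ and $y=Am$. Then $v=-s\,y_aY_a-s(Bm)_aK_a$. Since $d\mu_a(K_b)=0$ and $d\mu_a(Y_b)=F(K_a,JK_b)$, we get
\[
0=\langle y,m\rangle=-s\,F(y_aK_a,J\,y_bK_b).
\]
So $y_aK_a$ vanishes at the point, and therefore $m=0$ and $v=0$. Thus $\Psi_s$ is a local diffeomorphism homotopic to the identity, hence a diffeomorphism. It is $T$-equivariant and acts trivially on cohomology.

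The $(1,0)$-covectors of the complex structures $J_\pm=\Psi_{\pm1}^*J$ are
\[
\eta^\pm=\eta\pm\eta(Z_a)\,c_{ab}\,d\mu_b,\qquad\eta\in\Lambda^{1,0}_J.
\]
From $\Pi(d\mu_a,\eta)=\I\eta(Z_a)$ and $\Pi(d\mu_a,d\mu_b)=0$ we obtain
\begin{align}
\Pi(\eta^\pm,\xi^\pm)&=\Pi(\eta,\xi)\pm2\I\,c_{ab}\,\eta(Z_a)\xi(Z_b),\qquad \Pi(\eta^+,\xi^-)=\Pi(\eta,\xi),\label{eq:br1}\\
\I\Pi(\eta^\pm,\overline{\eta^\pm})&=\I\Pi(\eta,\bar\eta)\pm2\I\,B_{ab}\,\eta(Z_a)\overline{\eta(Z_b)}.\label{eq:br2}
\end{align}

Take first $F=\omega$ K\"ahler. By~\eqref{eq:br1}, the form $\Psi_*\omega$ has Poisson tensor $\pi$, and $-\omega^{-1}J_+^*\omega=J_-$, which is integrable. Write $\eta=q_a(d\mu_a+\I Jd\mu_a)+\eta'$ with $\eta'(Z_a)=0$ for all $a$. Then~\eqref{eq:br2} gives
\[
\I\Pi(\eta^+,\overline{\eta^+})=2\,q^{\mathsf T}(H+\I HBH)\,\bar q+\I\Pi(\eta',\overline{\eta'}).
\]
So $\omega$ tames $J_+$, and $\Psi_*\omega$ tames $J$, exactly when $\omega$ is admissible.

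Conversely, let $F\in\GK^T(\alpha,\pi)$ and put $\omega=(\Psi_{-1})_*F$. By~\eqref{eq:br1}, this symplectic form has type $(1,1)$, so it has constant signature. A Hamiltonian torus action has a fixed point, and there~\eqref{eq:br2} shows that $\omega$ is positive. Hence $\omega$ is K\"ahler. Its moment map is $\mu\circ\Psi_{-1}^{-1}$, so the map $\Psi$ associated with $\omega$ is the inverse of $\Psi_{-1}$. The two constructions are therefore inverse to each other, and both are equivariant.
\end{proof}

From now on we pull everything back by $\Psi$. So we work with the symplectic form $\omega$ and the complex structures $J_\pm$, and we write $\Gs(\omega)$ for $\Gs(\Psi_*\omega)\circ\Psi$.

\subsection{The scalar curvature}

We recall Goto's definition~\cite{Got}, in the case that we need. The generalised complex structure which forms a generalised K\"ahler pair with $\omega$ has as an eigenbundle
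\[
E=\operatorname{span}\bigl\{\eta^++\I V_{\eta^+},\ \eta^--\I V_{\eta^-}\ :\ \eta\in\Lambda_J^{1,0}\bigr\}\subset(TX\oplus T^*X)\otimes\bb C.
\]
Suppose that, on some open set, $E$ is the annihilator of a \emph{closed} pure spinor $\sigma$. Put $f=\log|\langle\sigma,\bar\sigma\rangle/\omega^n|$, where $\langle\cdot,\cdot\rangle$ is the Mukai pairing. There is a unique section $e$ of $E$ with $\Re e=df$; let $\xi$ be the cotangent component of $\Im e$. Then
\begin{equation}\label{eq:Goto}
\Gs(\omega)=n\,d\xi\wedge\omega^{n-1}/\omega^n.
\end{equation}
The normalisation is such that $\Gs(\omega)$ is the Riemannian scalar curvature $s(\omega)$ when $c=0$.

For an admissible matrix $H$ we define
\[
\Phi(H)=-\log\det(1+\I BH),\qquad\Sigma(H)=-(1+\I BH)^{-1}\,\I B,\qquad S=\Re\Sigma.
\]
The eigenvalues of $\I H^{1/2}BH^{1/2}$ are symmetric about zero, so $\Phi\geq0$. The matrix $\Sigma$ is Hermitian, and
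\begin{equation}\label{eq:matrix}
d\Phi=\tr(\Sigma\,dH)=\tr(S\,dH),\qquad d\Sigma=\Sigma\,dH\,\Sigma,\qquad\Sigma=G(G+\I B)^{-1}G-G,
\end{equation}
the last identity holding for invertible $H$.

\begin{prop}\label{prop:Gscal}
For an admissible $\omega$, with $\Phi$ and $S$ evaluated on its Gram matrix,
\begin{equation}\label{eq:Gscal}
\Gs(\omega)=s(\omega)-\Delta\Phi-\dv\bigl(\dv(S_{ab}Y_a)\,Y_b\bigr).
\end{equation}
\end{prop}

\begin{proof}
Both sides are smooth on $X$, so we may work on $X^0$. Choose local holomorphic coordinates $(\zeta,z)$ with $Z_a=\partial/\partial\zeta_a$, and write $\zeta=x+\I\theta$. Let $\Omega_0=d\zeta_1\wedge\dots\wedge d\zeta_r\wedge dz_1\wedge\dots\wedge dz_{n-r}$ and $f_0=\log|\Omega_0\wedge\bar\Omega_0/\omega^n|$. Then $s(\omega)=\Delta f_0$ and $\dv Y_a=-Y_af_0$.

\emph{The spinor.} Taking sums and differences of the generators, we see that $E$ is spanned by
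\begin{equation}\label{eq:E}
\eta+\I\,\eta(Z_a)c_{ab}K_b\qquad\text{and}\qquad\I V_\eta+\eta(Z_a)c_{ab}\,d\mu_b,\qquad\eta\in\Lambda^{1,0}_J.
\end{equation}
The operators $\iota_{K_a}$ and $d\mu_a\wedge$ all anticommute. Put $Q=-\frac12c_{ab}(\iota_{K_a}\iota_{K_b}+d\mu_a\wedge d\mu_b\wedge{})$. Computing commutators, one finds that the elements~\eqref{eq:E} are the conjugates by $e^Q$ of $\eta$ and $\I V_\eta$. The latter span the annihilator of $\Omega_0$, so we can take $\sigma=e^Q\Omega_0$. This form is closed, because $Q$ commutes with $d$ on invariant forms.

By the spin invariance of the Mukai pairing, $\langle\sigma,\bar\sigma\rangle=\langle\Omega_0,e^{\bar Q-Q}\bar\Omega_0\rangle$. The components of $d\mu$ along $dz$ and $d\bar z$ do not contribute, so we can replace $d\mu$ by $H\,dx$. After a real change of basis of $\ft$, we may assume that $H=1$ at the given point and that $B$ is block diagonal. The pairing is then a product over the blocks. On a $2\times2$ block with $B_{12}=b$ we have $\bar Q-Q=2\I b(\iota_{K_1}\iota_{K_2}+dx_1\wedge dx_2\wedge{})$, and the degree two part of $e^{\bar Q-Q}(d\bar\zeta_1\wedge d\bar\zeta_2)$ is
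\[
d\bar\zeta_1\wedge d\bar\zeta_2-4b^2\,dx_1\wedge dx_2.
\]
Its product with $d\zeta_1\wedge d\zeta_2$ is $(1-b^2)\,d\zeta_1\wedge d\zeta_2\wedge d\bar\zeta_1\wedge d\bar\zeta_2$. Hence $\langle\sigma,\bar\sigma\rangle=\det(1+\I BH)\langle\Omega_0,\bar\Omega_0\rangle$, that is,
\[
f=f_0-\Phi.
\]

\emph{The form $\xi$.} Since $f$ is invariant, $df=f_a\,d\mu_a+\Re\eta'$, where $f_a=G_{ab}Y_bf$ and $\eta'$ is a combination of the $dz_j$. The form $\eta'$ lies in $E$. Applying~\eqref{eq:E} to $\vartheta_a=G_{ab}(d\mu_b+\I Jd\mu_b)$, we get the elements
\[
e_a=\vartheta_a+\I c_{ab}K_b,\qquad e'_a=G_{ab}(Y_b+\I K_b)+c_{ab}\,d\mu_b
\]
of $E$. Let $m$ be a real row vector and $m'=-mBG^{-1}$. The real part of $m_ae_a+\I m'_ae'_a$ is the covector $m(G+BG^{-1}B)\,d\mu$. The cotangent component of its imaginary part is $mG\,Jd\mu+m'A\,d\mu$. So $e=\eta'+m_ae_a+\I m'_ae'_a$ with $m=(f_a)(G+BG^{-1}B)^{-1}$. As $(G+BG^{-1}B)^{-1}=\Re(G+\I B)^{-1}$, the last identity in~\eqref{eq:matrix} gives
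\[
\xi=Jdf+S_{ab}(Y_af)\,Jd\mu_b+h_a\,d\mu_a
\]
for some invariant functions $h_a$. The last term does not contribute to~\eqref{eq:Goto}, since $\dv(h_aK_a)=0$. Therefore
\[
\Gs(\omega)=s(\omega)-\Delta\Phi+\dv\bigl(S_{ab}(Y_af)\,Y_b\bigr).
\]

Finally, $Y_aH_{bd}=Y_aY_b\mu_d$ is symmetric in its three indices, so~\eqref{eq:matrix} yields $Y_a\Sigma_{ab}=(Y_a\Phi)\Sigma_{ab}$. Taking real parts, we find $\dv(S_{ab}Y_a)=S_{ab}Y_a(\Phi-f_0)=-S_{ab}Y_af$. This proves~\eqref{eq:Gscal}.
\end{proof}

\section{The generalised K-energy functional}\label{sec:energy}

Fix a $T$-invariant K\"ahler form $\omega_0\in\alpha$, with moment map $\mu_0$ and Gram matrix $H_0$. Let $\m H$ be the space of smooth $T$-invariant functions $\varphi$ such that $\omega_\varphi=\omega_0+dd^c\varphi>0$. The moment map and the Gram matrix of $\omega_\varphi$ are
\[
\mu_\varphi=\mu_0+Y\varphi,\qquad(H_\varphi)_{ab}=(H_0)_{ab}+Y_aY_b\varphi.
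\]
We denote by $dV_\varphi$ the probability measure proportional to $\omega_\varphi^n$.

Let $\ell$ be the affine function on $\ft^*$ such that $s(\omega_\varphi)-\ell(\mu_\varphi)$ is orthogonal to all affine functions of $\mu_\varphi$. It does not depend on $\varphi$~\cite{FM}. The Monge--Amp\`ere energy $\m E$ and the relative K-energy $\m M$ vanish at $\varphi=0$ and satisfy
\[
d\m E_\varphi(v)=\int v\,dV_\varphi,\qquad d\m M_\varphi(v)=-\int v\,\bigl(s(\omega_\varphi)-\ell(\mu_\varphi)\bigr)\,dV_\varphi.
\]
The functional $\m M$ is invariant under the complexified torus $T^{\bb C}$. For admissible $\varphi$ we define
\[
\m N(\varphi)=\int\Phi(H_\varphi)\,dV_\varphi,\qquad\tilde{\m M}=\m M+\m N.
\]

\begin{lemma}\label{lem:first}
We have $d\tilde{\m M}_\varphi(v)=-\int v\,\bigl(\Gs(\omega_\varphi)-\ell(\mu_\varphi)\bigr)\,dV_\varphi$. The critical points of $\tilde{\m M}$ correspond exactly to the extremal structures.
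\end{lemma}

\begin{proof}
By~\eqref{eq:matrix}, $d\m N_\varphi(v)=\int(S_{ab}Y_aY_bv+\Phi\Delta v)\,dV_\varphi$. Integrating by parts and using~\eqref{eq:Gscal}, we get the formula. The functional $\m N$ is $T^{\bb C}$-invariant, so $d\m N_\varphi$ vanishes on affine functions of $\mu_\varphi$. Hence, if $\Gs(\omega_\varphi)$ is such a function, it must be $\ell(\mu_\varphi)$.
\end{proof}

\subsection{Convexity along weak geodesics}

We regard a path $\varphi_t$ as a function on $X\times\{t+\I s:0\le t\le1\}$ that does not depend on $s$, and we put $\Omega=\omega_0+dd^c\varphi$ on this product. The path is a \emph{weak geodesic} if $\Omega\geq0$ and $\Omega^{n+1}=0$. We need the following facts.
\begin{enumerate}
\item[(G1)] Two smooth K\"ahler potentials are joined by a unique weak geodesic, which is of class $\m C^{1,1}$~\cite{Che,CTW}. It is convex in $t$, and it is $T$-invariant if its endpoints are. It is nondecreasing in the endpoints, and it is $1$-Lipschitz in them for the uniform norm.
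\item[(G2)] The energy $\m E$ is affine along this geodesic, with slope $\int\dot\varphi_0\,dV_{\varphi_0}=\int\dot\varphi_1\,dV_{\varphi_1}$. The Darvas distance is $d_1(\varphi_0,\varphi_1)=\int|\dot\varphi_0|\,dV_{\varphi_0}$~\cite{Dar}.
\item[(G3)] For endpoints in $\m H$, the functional $\m M$ is convex along the geodesic, and $\m M(\varphi_1)-\m M(\varphi_0)\geq d\m M_{\varphi_0}(\dot\varphi_0)$. It differs from the usual K-energy by a term that is affine in $t$, with slope at most $C\,d_1(\varphi_0,\varphi_1)$ in absolute value~\cite[\S3--4]{BB}.
\end{enumerate}
By (G3) and Lemma~\ref{lem:first}, Theorem~\ref{thm:energy} follows from the first part of the next result.

\begin{prop}\label{prop:slope}
Let $\varphi_t$ be the weak geodesic from an admissible $\varphi_0$ to some $\varphi_1\in\m H$.
\begin{enumerate}
\item[(i)] If $\varphi_1$ is admissible, then $d\m N_{\varphi_0}(\dot\varphi_0)\leq\m N(\varphi_1)-\m N(\varphi_0)$.
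\item[(ii)] In all cases $d\m N_{\varphi_0}(\dot\varphi_0)\leq C(\varphi_0)$, for a constant that does not depend on $\varphi_1$.
\end{enumerate}
\end{prop}

We may assume that $B\neq0$. Choose a basis of $\ft$ in which $B$ is nondegenerate on its upper left $p\times p$ block and zero elsewhere. Then $\Phi(H)$ depends only on that block of $H$. \emph{In the rest of this section all matrices are $p\times p$, and $y$ ranges over $\bb R^p$.} The function $\Phi$ is not convex in $H$, but it is convex in $H^{-1}$.

\begin{lemma}\label{lem:matrix}
On the convex set $\m D$ of real symmetric matrices $G$ with $G+\I B>0$, the function
\[
\hat\Phi(G)=\Phi(G^{-1})=\log\det G-\log\det(G+\I B)
\]
has positive definite Hessian. Moreover $d\hat\Phi=-\tr(R\,dG)$, where $R(G)=\Re(G+\I B)^{-1}-G^{-1}$ is positive definite.
\end{lemma}

\begin{proof}
Any $G\in\m D$ is positive definite, and by a real change of basis we may take $G=1$. Let $b_j\in(-1,1)\setminus\{0\}$ be the eigenvalues of $\I B$. Then $R$ has eigenvalues $(1-b_j^2)^{-1}-1>0$. Let $U$ be a real symmetric matrix, with entries $U_{jk}$ in a unitary eigenbasis of $\I B$. As $\hat\Phi$ is unchanged when $B$ is replaced by $-B$, we can average the two resulting expressions for its Hessian. In the direction $U$ we get
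\[
\sum_{j,k}|U_{jk}|^2\left(\frac{1+b_jb_k}{(1-b_j^2)(1-b_k^2)}-1\right).
\]
Each coefficient is positive, because $b_j^2+b_k^2+b_jb_k\geq|b_jb_k|>b_j^2b_k^2$.
\end{proof}

By~\eqref{eq:matrix} we have $S=GRG$, so $S\geq0$ on all admissible matrices.

We now construct the approximations of $\m N$. Put
\[
P(x,y)=\int_0^1\langle\mu_0(e^{\lambda y}x),y\rangle\,d\lambda,
\]
and let $a_\pm(x,w)=e^{\pm w}x$ on $X\times\bb C^p$, where $y=\Re w$. By Cartan's formula, the Lie derivative of $\omega_0$ along the generator of the flow $(x,w)\mapsto(e^{\lambda w}x,w)$ is $dd^c\langle\mu_0,y\rangle$. Integrating in $\lambda$ gives $dd^cP=a_+^*\omega_0-\omega_0$. For a continuous $T$-invariant function $\varphi$ with $\omega_\varphi\geq0$, define the second difference
\[
D_\varphi(x,y)=P(x,y)+P(x,-y)+\varphi(e^yx)+\varphi(e^{-y}x)-2\varphi(x).
\]
It satisfies
\begin{equation}\label{eq:D}
dd^cD_\varphi+2\omega_\varphi=a_+^*\omega_\varphi+a_-^*\omega_\varphi\geq0.
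\end{equation}
In particular $D_\varphi$ is convex and even in $y$, so it is nonnegative. For smooth $\varphi$ we have $D_\varphi=H_\varphi(y,y)+O(|y|^4)$. Given $\varepsilon>0$ and $\xi\in\bb R^p$, let
\begin{equation}\label{eq:psi}
\psi_\varphi(x,\xi)=\min_{y}\ \bigl\{D_\varphi(x,y)+\varepsilon|y|^2-2\langle\xi,y\rangle\bigr\}\leq0.
\end{equation}
The minimum is attained at a unique point, which satisfies $|y|\leq2|\xi|/\varepsilon$.

Fix one or two admissible potentials, to be called the \emph{base points}. Let $\m O$ be a compact neighbourhood, among symmetric matrices, of the values of their Gram matrices. We take it so small that its positive semidefinite elements are admissible. Put
\[
\m K=\{H^{-1}:H\in\m O,\ H\geq\varepsilon/2\}\subset\m D.
\]
For small $\varepsilon$ and any base point $\varphi$, the matrix $G_\varepsilon=(H_\varphi+\varepsilon)^{-1}$ lies in the interior of $\m K$ at every point of $X$. For $\delta>0$ we define
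\begin{equation}\label{eq:Phidelta}
\Phi^\delta_\varphi(x)=\max_{G\in\m K}\Bigl\{\hat\Phi(G)+\tr\bigl(R(G)G\bigr)+\delta^{-2}\sum_{j=1}^p\psi_\varphi\bigl(x,\delta R(G)^{1/2}u_j\bigr)\Bigr\},
\end{equation}
where $u_1,\dots,u_p$ is the standard basis of $\bb R^p$. Finally, we set
\[
\m N^\delta(\varphi)=\int\Phi^\delta_\varphi\,dV_\varphi,\qquad\m N_\varepsilon(\varphi)=\int\Phi(H_\varphi+\varepsilon)\,dV_\varphi.
\]
The function $\Phi^\delta_\varphi$ is continuous. It depends continuously on $\varphi$ in the uniform norm, and it does not change if a constant is added to $\varphi$.

\begin{lemma}\label{lem:approx}
The functions $\Phi^\delta_\varphi$ have the following properties.
\begin{enumerate}
\item[(a)] $\Phi_\varphi^\delta\leq C_0$, where $C_0$ depends only on $\m O$.
\item[(b)] If $\varphi_t$ is a continuous path with $\Omega\geq0$, then $dd^c\Phi^\delta_\varphi+2p\,\delta^{-2}\,\Omega\geq0$ on the product of $X$ with the strip.
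\item[(c)] Let $\varphi$ be a base point. For small $\delta$, the function $\Phi^\delta_\varphi$, the maximiser in~\eqref{eq:Phidelta}, and $\delta^{-1}$ times the corresponding minimisers in~\eqref{eq:psi} are smooth in $(\delta,x)$, up to $\delta=0$. Their values at $\delta=0$ are $\Phi(H_\varphi+\varepsilon)$, $G_\varepsilon$ and $G_\varepsilon R(G_\varepsilon)^{1/2}u_j$. Along a smooth path through $\varphi$ they are also smooth in $t$, for small $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), recall that $\psi_\varphi\leq0$. With $H=G^{-1}$ we have $\hat\Phi(G)+\tr(RG)=\Phi(H)+\tr(SH)$, and this is bounded on the positive semidefinite part of $\m O$.

For (b), write locally $\Omega=dd^c\kappa$. The identity~\eqref{eq:D} holds with $\Omega$ in place of $\omega_\varphi$. So
\[
D_\varphi+2\kappa+\varepsilon|y|^2-2\langle\xi,y\rangle
\]
is plurisubharmonic in all the variables, including $w\in\bb C^p$, and it does not depend on $\Im w$. By Kiselman's minimum principle~\cite{Kis}, the function $\psi_\varphi(\cdot,\xi)+2\kappa$ is plurisubharmonic. Hence $\Phi^\delta_\varphi+2p\,\delta^{-2}\kappa$ is a continuous maximum of plurisubharmonic functions.

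For (c), the function $\delta^{-2}D_\varphi(x,\delta y)+\varepsilon|y|^2$ is smooth up to $\delta=0$, where it equals $(H_\varphi+\varepsilon)(y,y)$, and it is uniformly convex in $y$. By the Implicit Function Theorem, $\delta^{-2}\psi_\varphi(x,\delta\xi)$ and the rescaled minimiser are smooth. At $\delta=0$ they equal $-G_\varepsilon(\xi,\xi)$ and $G_\varepsilon\xi$. So at $\delta=0$ the expression to be maximised in~\eqref{eq:Phidelta} is
\[
\hat\Phi(G)-\tr\bigl(R(G)(G_\varepsilon-G)\bigr),
\]
which is the value at $G_\varepsilon$ of the tangent plane to $\hat\Phi$ at $G$. By Lemma~\ref{lem:matrix}, its only maximum point is the interior point $G=G_\varepsilon$, and this maximum is nondegenerate. A second application of the Implicit Function Theorem, with the compactness of $X\times\m K$, finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:slope}]
We take as base points $\varphi_0$ and $\varphi_1$ in case (i), and only $\varphi_0$ in case (ii). Write $v=\dot\varphi_0$. Since $\Omega^{n+1}=0$, Lemma~\ref{lem:approx}(b) gives
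\[
dd^c\bigl(\Phi_\varphi^\delta\,\Omega^n\bigr)=\bigl(dd^c\Phi^\delta_\varphi+2p\,\delta^{-2}\Omega\bigr)\wedge\Omega^n\geq0.
\]
Integrating over $X$, we see that $\m N^\delta(\varphi_t)$ is convex in $t$. It is continuous on $[0,1]$.

We bound its derivative at $t=0$ from below. Let $G(x)$ be the maximiser in~\eqref{eq:Phidelta} for $\varphi_0$. Let $y_j^t(x)$ be the minimiser in~\eqref{eq:psi} for the potential $\varphi_t$ and the vector $\xi=\delta R(G(x))^{1/2}u_j$, and put $y_j=y_j^0$. Using $G(x)$ as a competitor for $\varphi_t$, and $y^t_j$ as a competitor for $\varphi_0$, we get
\[
\Phi^\delta_{\varphi_t}-\Phi^\delta_{\varphi_0}\geq\delta^{-2}\sum_j(D_{\varphi_t}-D_{\varphi_0})(x,y_j^t).
\]
As $t\to0$, we have $y_j^t\to y_j$ uniformly, by uniform convexity, and $(\varphi_t-\varphi_0)/t\to v$ uniformly. Now write
\[
\m N^\delta(\varphi_t)-\m N^\delta(\varphi_0)=\int(\Phi^\delta_{\varphi_t}-\Phi^\delta_{\varphi_0})\,dV_{\varphi_t}+\int\Phi^\delta_{\varphi_0}\,(dV_{\varphi_t}-dV_{\varphi_0}).
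\]
In the last integral, we move $dd^c$ from $\varphi_t-\varphi_0$ to the smooth function $\Phi^\delta_{\varphi_0}$. We then divide by $t$ and use the weak continuity of mixed Monge--Amp\`ere operators under uniform convergence. Together with convexity, this gives
\begin{equation}\label{eq:Lambda}
\m N^\delta(\varphi_1)-\m N^\delta(\varphi_0)\geq\Lambda^\delta(v),
\end{equation}
where
\[
\Lambda^\delta(v)=\int\Bigl(\delta^{-2}\sum_j\bigl[v(e^{y_j}x)+v(e^{-y_j}x)-2v(x)\bigr]+v\,\Delta\Phi^\delta_{\varphi_0}\Bigr)\,dV_{\varphi_0}.
\]

The function $v$ is only Lipschitz, so the limit $\delta\to0$ needs some care. By Lemma~\ref{lem:approx}(c), the maps $x\mapsto e^{\pm y_j(x)}x$ are diffeomorphisms for small $\delta$. They depend smoothly on $\delta$, equal the identity at $\delta=0$, and have opposite first derivatives in $\delta$ there. Let $\rho_j^\pm\,dV_{\varphi_0}$ be the push-forwards of $dV_{\varphi_0}$ under these maps. Then $\rho_j^++\rho_j^--2$ vanishes to second order at $\delta=0$. Hence $\Lambda^\delta(v)=\int v\,q^\delta\,dV_{\varphi_0}$, where
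\[
q^\delta=\delta^{-2}\sum_j(\rho_j^++\rho_j^--2)+\Delta\Phi^\delta_{\varphi_0}
\]
converges uniformly as $\delta\to0$.

We identify the limit by testing against smooth functions $v'$. The matrix $\delta^{-2}\sum_jy_jy_j^{\mathsf T}$ tends to $G_\varepsilon R(G_\varepsilon)G_\varepsilon=S(H_{\varphi_0}+\varepsilon)$. So $\Lambda^\delta(v')$ tends to
\[
\int\bigl(S(H_{\varphi_0}+\varepsilon)_{ab}\,Y_aY_bv'+\Phi(H_{\varphi_0}+\varepsilon)\,\Delta v'\bigr)\,dV_{\varphi_0}=(d\m N_\varepsilon)_{\varphi_0}(v').
\]
It follows that $\Lambda^\delta(v)\to(d\m N_\varepsilon)_{\varphi_0}(v)$. The smooth density of $(d\m N_\varepsilon)_{\varphi_0}$ converges uniformly to that of $d\m N_{\varphi_0}$ as $\varepsilon\to0$. Letting first $\delta\to0$ and then $\varepsilon\to0$ in~\eqref{eq:Lambda}, we obtain (i). For (ii) we take the same limits, using $\m N^\delta(\varphi_1)\leq C_0$ and $\m N(\varphi_0)\geq0$.
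\end{proof}

\subsection{The second variation}

Let $\varphi$ be a critical point of $\tilde{\m M}$. Its Hessian is a symmetric operator $\m L$ on invariant functions, and
\begin{equation}\label{eq:L}
d\tilde{\m M}_{\varphi+s\chi}(v)=\int v\,\bigl(s\,\m L\chi+O(s^2)\bigr)\,dV_\varphi,
\end{equation}
where the error term is a function that is $O(s^2)$ in the uniform norm. By a \emph{Killing potential} we mean a real function whose gradient is holomorphic; constants are included.

\begin{lemma}\label{lem:kernel}
The kernel of $\m L$ consists of the $T$-invariant Killing potentials of $\omega_\varphi$. Its image is the space of smooth invariant functions orthogonal to this kernel.
\end{lemma}

\begin{proof}
The right-hand side of~\eqref{eq:Gscal} makes sense for all potentials near $\varphi$, invariant or not, if we put $H=H_0+YY\varphi$. So $\m L$ is the restriction of a $T$-equivariant differential operator on $X$. Let $\xi$ be a real covector and $\nu_a=\xi(Y_a)$. By~\eqref{eq:matrix}, the principal symbol at $\xi$ is
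\[
|\xi|^4+2|\xi|^2S(\nu,\nu)+S(\nu,\nu)^2=\bigl(|\xi|^2+S(\nu,\nu)\bigr)^2.
\]
As $S\geq0$, the operator is elliptic. The claim about the image follows from the Fredholm alternative and averaging over $T$.

The gradient flow of an invariant Killing potential commutes with $T$, so it takes critical points to critical points. Such potentials therefore lie in $\ker\m L$.

For the converse, let $v$ be invariant and consider $\varphi_t=\varphi+tv+\frac{t^2}{2}|dv|^2$. This path satisfies the geodesic equation $\ddot\varphi=|d\dot\varphi|^2$ at $t=0$. By the classical formula, $\partial_t^2\m M(\varphi_t)$ at $t=0$ is a positive multiple of $\|\bar\partial\nabla^{1,0}v\|_{L^2}^2$. So it is enough to show that $\partial_t^2\m N(\varphi_t)\geq0$ at $t=0$.

Take $\varphi$ as base point. For $\lambda>0$, the path $\varphi_t+\lambda t^2$ has $\Omega>0$ for small $t$. By Lemma~\ref{lem:approx}(b), it satisfies $dd^c\Phi_\varphi^\delta\wedge\Omega^n\geq-2p\,\delta^{-2}\Omega^{n+1}$. Integrating over $X$ at $t=0$, we get
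\[
\partial_t^2\m N^\delta(\varphi_t+\lambda t^2)\big|_{t=0}\geq-C\delta^{-2}\lambda.
\]
The left-hand side does not depend on $\lambda$, so it is nonnegative. By Lemma~\ref{lem:approx}(c) we can now let $\delta\to0$ and then $\varepsilon\to0$.
\end{proof}

\section{Uniqueness and extremal K\"ahler metrics}\label{sec:uniqueness}

With~\eqref{eq:main} and Lemma~\ref{lem:kernel} in hand, we can use the perturbation method of Berman and Berndtsson~\cite[\S4]{BB}, as Scarpa does on surfaces~\cite[\S4]{Sca}. We perturb $\tilde{\m M}$ by Aubin's functional
\[
\m J(\varphi)=\int\varphi\,dV_0-\m E(\varphi),
\]
where $dV_0$ is the volume measure of the reference metric. On potentials with $\m E=0$, it satisfies $\m J\geq C^{-1}d_1(0,\cdot)-C$~\cite{DR}.

\begin{proof}[Proof of Theorem~\ref{thm:uniqueness}]
By Proposition~\ref{prop:shear} and Lemma~\ref{lem:first}, we must compare two critical points $\varphi_0$ and $\varphi_1$ of $\tilde{\m M}$.

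For $i=0,1$, let $K_i$ be the identity component of the centraliser of $T$ in the group of Hamiltonian isometries of $\omega_{\varphi_i}$. It is compact, and its Lie algebra is given by the invariant Killing potentials. Each metric in the $K_i^{\bb C}$-orbit of $\omega_{\varphi_i}$ is a critical point. It is obtained from the time-one gradient flow of an invariant Killing potential $v$ with mean zero. This flow traces a geodesic, so by (G2) the metric is at distance $\|v\|_{L^1}$ from $\omega_{\varphi_i}$. Hence $\m J$ is proper on the orbit, and we may replace $\varphi_i$ by a minimum point of $\m J$ there. The new group $K_i$ is conjugate to the old one inside $K_i^{\bb C}$. So $d\m J_{\varphi_i}$ now vanishes on the invariant Killing potentials of $\omega_{\varphi_i}$. We will show that $\omega_{\varphi_0}=\omega_{\varphi_1}$.

By Lemma~\ref{lem:kernel} there are invariant functions $\chi_i$ such that
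\[
(\m L\chi_i)\,dV_{\varphi_i}=dV_{\varphi_i}-dV_0.
\]
For small $s>0$, the potentials $\varphi_i^s=\varphi_i+s\chi_i$ are admissible. By~\eqref{eq:L}, the differential of $\tilde{\m M}+s\m J$ at $\varphi_i^s$ has density $O(s^2)$. Let $\varphi^s_t$ be the weak geodesic from $\varphi_0^s$ to $\varphi_1^s$. By (G1), its velocity is bounded uniformly in $s$. Adding~\eqref{eq:main} to the same inequality for the reversed geodesic gives
\[
d\tilde{\m M}_{\varphi^s_1}(\dot\varphi^s_1)-d\tilde{\m M}_{\varphi^s_0}(\dot\varphi^s_0)\geq0.
\]
Therefore, using (G2),
\[
s\int(\dot\varphi_1^s-\dot\varphi_0^s)\,dV_0=s\bigl(d\m J_{\varphi_1^s}(\dot\varphi_1^s)-d\m J_{\varphi_0^s}(\dot\varphi_0^s)\bigr)\leq Cs^2.
\]
By convexity in $t$, we have $0\leq\varphi_0^s+\varphi_1^s-2\varphi_{1/2}^s\leq\frac12(\dot\varphi_1^s-\dot\varphi_0^s)$. As $s\to0$, the geodesics $\varphi_t^s$ converge uniformly to the geodesic $\varphi_t$ from $\varphi_0$ to $\varphi_1$. We conclude that $2\varphi_{1/2}=\varphi_0+\varphi_1$, so $\varphi_t$ is affine in $t$. The geodesic equation now reads $|d(\varphi_1-\varphi_0)|^2=0$, and $\omega_{\varphi_0}=\omega_{\varphi_1}$.
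\end{proof}

\subsection{Existence of extremal K\"ahler metrics}

Suppose that $\tilde{\m M}$ has a critical point, and take it as the reference metric $\omega_0$. We enlarge $T$ to a maximal torus of the group of Hamiltonian isometries of $\omega_0$. This does not change $\Phi$, $\Gs(\omega_0)$ or the function $\ell(\mu_0)$. The kernel of $\m L$ now consists of the affine functions of $\mu_0$. Let $\m H_0=\{\varphi\in\m H:\m E(\varphi)=0\}$, on which $T^{\bb C}$ acts by pullback of metrics, and put
\[
D(\varphi)=\inf_{g\in T^{\bb C}}d_1(0,g\cdot\varphi).
\]

\begin{prop}\label{prop:coercive}
There are constants $\gamma,C>0$ such that $\m M\geq\gamma D-C$ on $\m H_0$.
\end{prop}

\begin{proof}
The argument by contradiction is in the spirit of~\cite{DR,BDL}. By (G3) and Proposition~\ref{prop:slope}(ii), every weak geodesic from an admissible $\varphi_0$ to any $\varphi_1\in\m H$ satisfies
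\begin{equation}\label{eq:lower}
\m M(\varphi_1)\geq d\tilde{\m M}_{\varphi_0}(\dot\varphi_0)-C'(\varphi_0).
\end{equation}
Taking $\varphi_0=0$, we see that $\m M$ is bounded below. So if the claim fails, there are $\varphi^j\in\m H_0$ with $D_j=D(\varphi^j)\to\infty$ and $\m M(\varphi^j)/D_j\to0$. Acting by $T^{\bb C}$, we may assume that $d_1(0,\varphi^j)=D_j$.

Let $u^j_t$, for $t\in[0,D_j]$, be the geodesic from $0$ to $\varphi^j$, and let $v_j$ be its initial velocity. By (G2), $\int v_j\,dV_0=0$ and $\|v_j\|_{L^1}=1$. For $y\in\ft$, the path $e^{ty}\cdot u_t^j$ is again a geodesic, with initial velocity $v_j+\langle\mu_0,y\rangle$. By our choice of $\varphi^j$, this gives
\begin{equation}\label{eq:far}
\|v_j+\langle\mu_0,y\rangle\|_{L^1}\geq1\qquad\text{for all }y\in\ft.
\end{equation}

\emph{The velocities converge.} By (G3), the K-energy of $u_1^j$ is bounded above, and $d_1(0,u_1^j)=1$. By the compactness theorem of~\cite{BBEGZ} (see also~\cite{DR}), a subsequence of $u^j_1$ converges for $d_1$, and hence in $L^1$, to a finite energy potential $u$ with $\m E(u)=0$. Choose smooth K\"ahler potentials $\phi^k>u$ decreasing to $u$~\cite{BK}, so that $\m E(\phi^k)\to0$.

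Let $\phi_t^k$ be the geodesic from $0$ to $\phi^k$, and let $w_k$ be its initial velocity. By (G1) and (G2), the $w_k$ decrease to some $v\in L^1$ with $\int v\,dV_0=0$, and $\|w_k-v\|_{L^1}=\m E(\phi^k)$. Fix $k$. By Hartogs' lemma, $u_1^j\leq\phi^k$ for large $j$, and then
\begin{equation}\label{eq:barrier}
u_t^j\leq\phi_t^k\qquad\text{for }t\in[0,1].
\end{equation}
So $v_j\leq w_k$, and $\|v_j-w_k\|_{L^1}=\m E(\phi^k)$. Hence $v_j\to v$ in $L^1$. The function $v$ is $T$-invariant, and by~\eqref{eq:far} it is not an affine function of $\mu_0$. Choose a smooth invariant function $h$, orthogonal to these affine functions, with $\int hv\,dV_0>0$. By Lemma~\ref{lem:kernel}, $h=\m L\chi$ for some invariant $\chi$.

\emph{Moving the starting point.} For small $s>0$, let $v_{j,s}$ be the initial velocity of the geodesic from $s\chi$ to $\varphi^j$, parametrised by $[0,D_j]$. We claim that
\begin{equation}\label{eq:claim}
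\lim_{s\to0}\ \limsup_{j\to\infty}\|v_{j,s}-v\|_{L^1}=0.
\end{equation}
By (G1), this geodesic is within $s\|\chi\|_\infty$ of $u_t^j$. So convexity in $t$ and~\eqref{eq:barrier} give, for fixed $k$ and large $j$,
\[
v_{j,s}\leq\frac{\phi_t^k+2s\|\chi\|_\infty}{t}\qquad\text{for }t\in(0,1].
\]
Taking $t=\sqrt s$, we get $v_{j,s}\leq w_k+\epsilon_k(s)$, where the constant $\epsilon_k(s)$ tends to $0$ with $s$. On the other hand, $\int v_{j,s}\,dV_{s\chi}=-\m E(s\chi)/D_j\to0$, and $dV_{s\chi}=(1+O(s))\,dV_0$. Integrating the nonnegative function $w_k+\epsilon_k(s)-v_{j,s}$, we find
\[
\limsup_{s\to0}\ \limsup_{j\to\infty}\|v_{j,s}-w_k\|_{L^1}\leq\m E(\phi^k).
\]
Letting $k\to\infty$ proves~\eqref{eq:claim}.

Now apply~\eqref{eq:lower} with $\varphi_0=s\chi$ and $\varphi_1=\varphi^j$, and divide by $D_j$. By~\eqref{eq:L},
\[
\frac{\m M(\varphi^j)}{D_j}\geq\int v_{j,s}\,\bigl(sh+O(s^2)\bigr)\,dV_0-\frac{C'(s\chi)}{D_j}.
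\]
Let $j\to\infty$, divide by $s$, and let $s\to0$. By~\eqref{eq:claim} we obtain $0\geq\int hv\,dV_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
We first check that the enlarged torus $T$ is maximal in $\mathrm{Aut}_{\mathrm{red}}(X)$. Suppose that it is properly contained in a compact torus $T'$ of this group. Choose a $T'$-invariant K\"ahler form $\omega'\in\alpha$, with moment map $\mu'$, and an element $y\in\ft'\setminus\ft$. Along the path $(e^{ty})^*\omega'$, for $t\in\bb R$, the derivative of $\m M$ is constant. So $\m M$ is bounded above in one of the two directions. By (G2), the distance from $\omega'$ to the $T^{\bb C}$-orbit of $(e^{ty})^*\omega'$ is
\[
|t|\,\min_{y'\in\ft}\|\langle\mu',y-y'\rangle\|_{L^1},
\]
which tends to infinity with $|t|$. This contradicts Proposition~\ref{prop:coercive}.

We can now apply the theorem of Chen--Cheng~\cite{CC} and He~\cite{He}, in the following form (see~\cite{DJL}). If $T$ is a maximal torus of $\mathrm{Aut}_{\mathrm{red}}(X)$ and $\m M\geq\gamma D-C$ on $\m H_0$, then there is $\varphi\in\m H$ with $s(\omega_\varphi)=\ell(\mu_\varphi)$. This metric is extremal. If $\Gs(\omega_0)$ is constant, then so is $\ell$, and the metric is cscK.
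\end{proof}

\begin{rmk}
By~\eqref{eq:Gscal}, the equation depends on $c$ only through $B=\Im c$, and for $B=0$ it is the K\"ahler one. Suppose that $\alpha$ contains a cscK metric, which we may take to be invariant under a maximal torus containing $T$. The deformation argument of LeBrun--Simanca~\cite{LS} (see also~\cite{ASU}) and Lemma~\ref{lem:first} then give solutions of~\eqref{eq:csc} for all small $B$. So, for small $B$, Theorem~\ref{thm:existence} is an equivalence. This also provides solutions on many manifolds that are not toric, such as Grassmannians and flag manifolds. We do not know whether the converse of Theorem~\ref{thm:existence} holds for large $B$.
\end{rmk}

\end{document}
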